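\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Scaled lattices over valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\newenvironment{rem}{\refstepcounter{thm}\medbreak\noindent{\bf Remark \thethm\space}}{\par\medbreak}
\newenvironment{exmp}{\refstepcounter{thm}\medbreak\noindent{\bf Example \thethm\space}}{\par\medbreak}
\newenvironment{proof}[1][Proof]{\medbreak\noindent{\it #1:\space}}{\par\noindent\vrule height 5pt width 5pt depth 0pt\smallbreak}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\pc}{{\rm C}}
\newcommand{\ZERO}{{\bf 0}}
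\newcommand{\UN}{{\bf 1}}
\newcommand{\lasc}{{\cal L}_{\rm ASC}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\bb}{{\mathfrak b}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
Darni\`ere proved that over a $p$-adically closed field the lattices of
closed definable sets are models of his model-completion of atomic scaled
lattices, hence decidable. We determine all the henselian valued fields of
characteristic zero, and all the $P$-minimal fields, for which this holds.
They are those which have finite definable choice and in which the index of
the $n$-th powers is unbounded. They include $\CC((t))$, $\RR((t))$ and
$\QQ_p$ with its subanalytic sets. No triangulation is used.

We also treat two classes of fields which fall outside the
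model-completion. Over a real closed valued field the lattices are still
decidable. Over an algebraically closed valued field $K$ of characteristic
zero, the lattice of $K^n$ is decidable for $n\leq2$ and undecidable for
$n\geq4$.
\end{abstract}

\section{Introduction}

Our subject is the first order theory of the lattices below.

\begin{exmp}
Let $K$ be a field with a non-trivial valuation $v$, of one of two kinds.
\begin{description}
\item[(H)] $K$ is henselian of characteristic zero, in the language of
valued fields. The residue characteristic is arbitrary.
\item[(P)] $K$ is a $P$-minimal expansion of a $p$-adically closed field
\cite{HM}.
\end{description}
Definable sets may use parameters from $K$. If $X\subseteq K^n$ is
definable, $L(X)$ denotes the lattice of its relatively closed definable
subsets.
\end{exmp}

Over the reals the corresponding lattice is undecidable from dimension $2$
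on \cite{Grz}; see also \cite{Tre}. In \cite{Dar06} Darni\`ere showed that
the lattices $L(X)$, for $K$ of kind (H), have a universal theory which does
not depend on $K$. He found a decidable model-completion for it, and a
variant with atoms whose models are the \emph{super ASC-lattices}. He
conjectured that $L(K^n)$ is a super ASC-lattice when $K$ is $p$-adically
closed. He later proved this for every $L(X)$ over such a field
\cite{Dar19b}, as a consequence of his $p$-adic triangulation theorem
\cite{Dar19a}. To our knowledge no other valued field has been treated, and
the extension to $P$-minimal fields is left open in the introduction of
\cite{Dar19b}.

Two features of $K$ govern our results. We say that $K$ has {\bf finite
choice} if for every definable family $(Y_u)$ of non-empty sets there is a
definable family of non-empty \emph{finite} sets $Y'_u\subseteq Y_u$. If
singletons can always be chosen, $K$ has {\bf Skolem functions}. Writing
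$P_k$ for the group of non-zero $k$-th powers, we also put
\[
m(K)=\sup_{k\geq1}\,[K^\times:P_k]\in\{1,2,\dots,\infty\}.
\]

\begin{thm}\label{A}
For $K$ of kind (H) or (P) the following are equivalent.
\begin{enumerate}
\item $K$ has finite choice and $m(K)=\infty$.
\item $L(X)$ is a super ASC-lattice for every definable set $X$.
\item For every $n\geq1$, $L(K^n)$ is elementarily equivalent to the lattice
of closed semi-algebraic subsets of $\QQ_p^n$ (for one, or every, prime $p$).
\end{enumerate}
When they hold, the theory of each $L(X)$ is decidable and eliminates
quantifiers in the language $\lasc$ of \cite{Dar06}.
\end{thm}

Condition 1 holds for $\CC((t))$, $\RR((t))$, $\QQ_p((t))$ and their
iterates. For $P$-minimal fields it means that $K$ has Skolem functions. So
it holds for the subanalytic structure on $\QQ_p$ \cite{DD,DHM}, but not for
every $P$-minimal field \cite{CN}.

When $m(K)$ is finite, a hypersurface may have only finitely many sides, and
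then the model-completion does not apply. Both decidability and
undecidability occur in this case.

\begin{thm}\label{B}
Let $K$ be of kind (H), with Skolem functions and $m(K)<\infty$, for
instance a real closed valued field. Then every $L(X)$ is decidable. For
$n\geq1$, the theory of $L(K^n)$ depends only on $n$ and $m(K)$, and
determines them.
\end{thm}

\begin{thm}\label{C}
Let $K$ be of kind (H) with $m(K)=1$, that is with $K^\times$ divisible.
Then $L(K^n)$ is undecidable for every $n\geq4$. If $K$ is algebraically
closed, $L(K^n)$ is decidable for $n\leq2$.
\end{thm}

The paper is organized as follows. After fixing notation in
Section~\ref{s:not}, we construct sets with a prescribed frontier in
Section~\ref{s:front} and describe germs of subsets of the line in
Section~\ref{s:germ}. The two directions of Theorem~\ref{A} are proved in
Sections~\ref{s:split} and \ref{s:conv}. Sections~\ref{s:br} and
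\ref{s:strat} lead to Theorem~\ref{B}, and Section~\ref{s:undec} to
Theorem~\ref{C}. Theorem~\ref{A} is a complete classification, but we do not
settle decidability for every field. The last section lists what remains
open.

\begin{rem}
Several tools are adapted from elsewhere. Deriving curve selection from
definable choice is the usual o-minimal argument. Lemma~\ref{gen} is a
standard piece of tame topology (compare \cite{SW}). Separation of closed
sets by clopen ones and curve selection over henselian fields have been
studied by Nowak \cite{No1,No2}; what matters for us is that a curve be
defined over prescribed parameters. Coding graphs by Galois extensions is
familiar from PAC fields \cite{CDM}. The quantifier elimination in
Theorem~\ref{A} rests on Darni\`ere's Fact~\ref{mc} below.
\end{rem}

\section{Notation and definitions}\label{s:not}

\subsection{Generic points}

We name the elements of $K$ by constants and fix a large saturated
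elementary extension $\KK$. A definable set is identified with its set of
$\KK$-points when convenient. Extra parameters $C\subseteq\KK$ are always
mentioned, as in ``$C$-definable''. For $x\in\KK^n$ let $v(x)=\min v(x_i)$,
and let $\lambda(x)$ be the first coordinate of $x$ of valuation $v(x)$. A
{\bf ball} is a set $\{x: v(x-a)\geq\gamma\}$ with $\gamma\neq\infty$. We
write $\partial Y=\ol Y\sm Y$, and say that $Y$ {\bf accumulates} at the
points of $\partial Y$. Fibres are denoted $Y_u$. The pieces of a partition
may be empty.

For both kinds of fields, $\acl$ has the exchange property, and every
infinite subset of $\KK$ definable with parameters has non-empty interior
\cite{vdD89,HM}. In case (H), $\acl(C)$ is the relative algebraic closure of
$K(C)$ in $\KK$ \cite{vdD89}. Let $\dim b$ be the $\acl$-rank of a tuple $b$.
The dimension of a definable set $Y$ is the largest dimension of its points,
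and the points which attain it are {\bf generic} in $Y$.

\begin{lem}\label{gen}
Let $u\in\KK^e$ be $\acl$-independent over $C$, let $Y$ be a non-empty
$C$-definable set and $f$ a $C$-definable map.
\begin{enumerate}
\item If $u\in Y$ then $Y$ is a neighbourhood of $u$.
\item If $(u,z)\in\ol Y$ then $z\in\ol{Y_u}$.
\item $\dim\partial Y<\dim Y$.
\item If $f$ is defined at $u$, it is continuous on a neighbourhood of $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Any point has arbitrarily small balls around it which are defined by
parameters independent over $Cu$: choose first the radius, then the centre.
Call such balls free. The tuple $u$ stays independent over $C$ and the
parameters of a free ball.

1. If $e=1$, the set of non-interior points of $Y$ is finite, so it does not
contain $u$. If $u=(u',u_e)$, take a free ball $\bb$ with
$u_e\in\bb\subseteq Y_{u'}$ and apply the induction hypothesis to
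$\{x:\bb\subseteq Y_x\}$.

2. If a free ball $\bb\ni z$ misses $Y_u$, then by 1 it misses $Y_x$ for all
$x$ near $u$.

3. Permuting coordinates, write a point of $\partial Y$ as $(u',z)$ with
$u'$ a basis over $C$. By 2 the fibre $Y_{u'}$ is infinite, so $Y$ has a
point of larger rank.

4. Apply 1 to the preimages of free balls around $f(u)$, and then to the set
of points of continuity.
\end{proof}

We mostly use 3 in the following form:
\begin{equation}\label{star}
\hbox{a definable set of dimension $\leq\dim b$ does not accumulate at $b$.}
\end{equation}
It also follows, by induction on the dimension, that every definable set is
a finite union of locally closed definable sets of pure dimension. If $Y$
has pure dimension, every closed definable set containing its generic points
contains $Y$.

\subsection{Lattices}

In $L(X)$, $a-b$ is the closure of $a\sm b$, and $\pc^i(a)$ is the closure
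of the set of points where $a$ has local dimension $i$. An element $a$ is
{\bf $i$-pure} if $a=\pc^i(a)$, which allows $a=\ZERO$. If $\dim a=d$ then
$\dim(a\sm\pc^d(a))<d$. We write $b\ll a$ if $b\leq a$ and $a-b=a$.

These operations make $L(X)$ a scaled lattice. They are definable from the
lattice structure, as is the dimension, uniformly once $\dim X$ is bounded
\cite{Dar06,Dar19b}. The language $\lasc$ contains them, together with
predicates for the joins of exactly $k$ atoms. Since every element of $L(X)$
is the least upper bound of its points, $L(X)$ is a {\bf super ASC-lattice}
exactly when it has the two properties below.
\begin{description}
\item[Catenarity:] If $r\leq q\leq p$, $a\neq\ZERO$ is $p$-pure and $c\leq a$
is $r$-pure, there is a non-zero $q$-pure $b$ with $c\leq b\leq a$.
\item[Splitting:] If $b_1\lor b_2\ll a\neq\ZERO$ and $\pc^0(a)=\ZERO$, there
are non-zero $a_i\geq b_i$ with $a_1=a-a_2$, $a_2=a-a_1$ and
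$a_1\land a_2=b_1\land b_2$.
\end{description}

\begin{fact}[\cite{Dar06,Dar19b}]\label{mc}
The theory of super ASC-lattices of dimension at most $d$ eliminates
quantifiers in $\lasc$. Each of its completions is decidable, and is
determined by the finite substructure generated by the empty set.
\end{fact}

\subsection{Finite choice}

By compactness and the Tarski--Vaught test, $K$ has finite choice if and
only if $\acl(C)\preceq\KK$ for every $C$. It has Skolem functions if and
only if $\dcl(C)\preceq\KK$ for every $C$. In case (H), finite choice thus
says:
\begin{quote}
$(\dagger)$ In an elementary extension of $K$, every relatively
algebraically closed subfield containing $K$ is an elementary substructure.
\end{quote}
By model-completeness, $(\dagger)$ holds for algebraically closed and real
closed fields, with or without a henselian valuation (see \cite{CD} for real
closed valued fields). Over a real closed valued field the order selects a
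point in each finite set, so there are Skolem functions; here $m(K)=2$.

The $p$-adically closed fields have Skolem functions \cite{vdD84}. These
select a root of a polynomial from its coefficients, so in case (P) finite
choice is equivalent to the existence of Skolem functions. Note also that
$m(K)=\infty$ whenever the value group has a $\ZZ$-group as a quotient.

We use the Ax--Kochen--Ershov theorem in the following form (see
\cite{vdD14}). An extension of henselian valued fields of residue
characteristic zero is elementary as soon as the extensions of value groups
and of residue fields are, and the residue fields may carry extra structure.

\begin{prop}
Let $k$ be a field of characteristic zero with a possibly trivial henselian
valuation. Assume that $k$ satisfies $(\dagger)$ and that its $n$-th powers
have finite index for all $n$. Let $(K,w)$ be henselian with residue field
$k$, and with value group a $\ZZ$-group or a non-trivial divisible group.
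Then $K$, with the composite valuation, has the same two properties.
\end{prop}

\begin{proof}
Finiteness of the indices follows from Hensel's lemma. Take $\KK$ saturated
in the language with $w$, and let $F\supseteq K$ be relatively algebraically
closed in $\KK$. Then $F$ is henselian and its residue field is relatively
algebraically closed in that of $\KK$, hence elementary. Suppose that
$nw(x)=w(a)$ with $x\in\KK^\times$ and $a\in F$. The residue of $x^n/a$ lies
in the $n$-th power class of an element of $k$. So $ac$ is an $n$-th power
in $\KK$, hence in $F$, for some $w$-unit $c\in K$. Thus $wF$ is pure in
$w\KK$, hence elementary, and $F\preceq\KK$.
\end{proof}

\begin{exmp}
The field $K=\CC((t^{\ZZ[1/2]}))$ has $m(K)=\infty$ but no finite choice.
Indeed let $\gamma=v(u)>0$ be divisible by every integer and smaller than
every positive element of $vK$. The interval $(0,\gamma)$ of $v\KK$ contains
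elements not divisible by $3$. None of them is the value of an element of
$\acl(u)$, since such values in $(0,\gamma)$ are rational multiples of
$\gamma$.
\end{exmp}

\section{Prescribed frontiers}\label{s:front}

The first three lemmas need no assumption on $K$.

\begin{lem}\label{near}
Let $G_1,\dots,G_r\subseteq K^n$ be closed and definable. There is a
definable map $\kappa:K^n\to\{1,\dots,r\}$ such that:
\begin{enumerate}
\item $\kappa$ is locally constant at each point lying in at most one $G_i$;
\item if $x$ lies in some $G_j$ but not in $G_i$, then $\kappa\neq i$ near
$x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G=\bigcup G_j$. Let $\kappa(x)$ be the least $i$ such that every ball
containing $x$ and meeting $G$ meets $G_i$. It exists because the balls
containing $x$ form a chain. If $x\in G\sm G_i$, then $\kappa\neq i$ on any
ball around $x$ which misses $G_i$. This gives 2, and also 1 at the points of
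$G$. If a ball $\bb$ misses $G$, a ball which meets both $\bb$ and $G$
contains $\bb$. So $\kappa$ is constant on $\bb$.
\end{proof}

\begin{lem}\label{ext}
Let $Y$ be definable, let $B_1,\dots,B_r\subseteq\partial Y$ be closed and
definable, and let $B=\bigcup B_i$. Let $F_i\subseteq Y$ be pairwise disjoint
definable sets with $\ol{F_i}=F_i\cup B_i$. Then $Y$ has a definable
partition into sets $Y_i\supseteq F_i$, clopen in $Y$, with
$\ol{Y_i}\cap B=B_i$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{near} to the $\ol{F_i}$ and put $Y_i=Y\cap\kappa^{-1}(i)$.
A point of $Y$ lies in at most one $\ol{F_i}$, so the $Y_i$ are clopen in
$Y$. The other assertions follow from part 2 of that lemma.
\end{proof}

\begin{lem}\label{glue}
Let $B$ and $Y$ be definable. For each generic $b\in B$, let a definable set
$B_b\ni b$ and a definable partition $(Y_i^b)_{i\leq r}$ of $Y$ be given.
There is a definable partition $(Y_i)_{i\leq r}$ of $Y$ with the following
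property: each generic $b'\in B$ lies in some $B_b$ such that $(Y_i)$ and
$(Y_i^b)$ coincide near $b'$.
\end{lem}

\begin{proof}
By compactness finitely many sets $B_{b_j}$ cover the generic points of $B$.
Shrink them to disjoint subsets of $B$ and apply Lemma~\ref{near} to their
closures. By (\ref{star}), a generic point of $B$ lies in only one closure.
So $Y_i=\bigcup_j\bigl(Y_i^{b_j}\cap\kappa^{-1}(j)\bigr)$ will do.
\end{proof}

In the rest of this section $K$ has finite choice.

\begin{prop}\label{trim}
Let $Y$ be definable and $B\subseteq\partial Y$ closed and definable. There
is a definable $W\subseteq Y$ with $\ol W=W\cup B$ and
$\dim W\leq\dim B+1$. If $\dim Y=\dim B+1$, we can require that $W$ coincide
with $Y$ near each generic point of $B$.
\end{prop}

\begin{proof}
If $B$ is empty take $W=\emptyset$. Otherwise we use induction on
$e=\dim B$. We first find $W_0\subseteq Y$ of dimension at most $e+1$ with
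$B\subseteq\partial W_0$. If $\dim Y=e+1$ take $W_0=Y$. If not, choose
definably a non-empty finite subset of each non-empty set
\[
\{y\in Y:\lambda(y-b)=t\}\qquad(b\in B,\ t\in K^\times),
\]
and let $W_0$ be their union. For each $b\in B$ these sets are non-empty for
arbitrarily small $t$, so $b\in\partial W_0$.

Let $G=\ol{\partial W_0\sm B}$ and $B'=B\cap G$. Since
$B'\subseteq\partial(\partial W_0\sm B)$, we have $\dim B'<e$. Apply
Lemma~\ref{near} to $(B,G)$ and let $W_1=W_0\cap\kappa^{-1}(1)$. As $W_0$
misses $B$, the set $W_1$ is closed in $W_0$. Its closure misses $G\sm B$,
so $\ol{W_1}\subseteq W_1\cup B$. Moreover $W_1$ coincides with $W_0$ near
each point of $B\sm B'$. The induction hypothesis gives $W'\subseteq Y$ for
$B'$, and we take $W=W_1\cup W'$.
\end{proof}

\begin{prop}\label{cat}
Let $Y$ be definable of pure dimension $p$, and $0\leq r\leq q\leq p$. Let
$C\subseteq\ol Y$ be closed and definable, either empty or of pure dimension
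$r$. There is a closed definable $C'$ of pure dimension $q$ with
$C\subseteq C'\subseteq Y\cup C$.
\end{prop}

\begin{proof}
If $C$ is empty, replace it by a point of $Y$. By iteration it suffices to
treat $q=r+1$. Then $Y\sm C$ is dense in $Y$, so
$C\subseteq\partial(Y\sm C)$. Proposition~\ref{trim} gives
$W\subseteq Y\sm C$ with $\ol W=W\cup C$, necessarily of dimension $r+1$.
Let $C'=\pc^{r+1}(\ol W)$. By (\ref{star}), $W\sm C'$ does not accumulate at
any generic point of $C$. These points are therefore in $C'$, and so
$C\subseteq C'$.
\end{proof}

\section{Germs at the origin}\label{s:germ}

In this section $K$ has finite choice, and $P_k$ is computed in $\KK$. Every
coset of $P_k$ accumulates at $0$.

\begin{prop}\label{germ}
If $T\subseteq\KK$ is definable with parameters and accumulates at $0$, then
$T$ contains all sufficiently small elements of some coset of some $P_k$.
\end{prop}

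\begin{proof}
In case (P) the set $T$ is semi-algebraic, so it is a boolean combination of
conditions $f(x)=0$ and $f(x)\in P_k$ with $f$ a polynomial. Near $0$ these
depend only on the coset of $x$ modulo $P_k$.

In case (H), let $M\preceq\KK$ be a small model over which $T$ is defined.
Call $t\neq0$ infinitesimal if $v(t)>vM$, and pick an infinitesimal
$t\in T$. By compactness it suffices to show that any infinitesimal $t'$
with $t'/t\in\bigcap_kP_k$ has the same type as $t$ over $M$. Let $E$ and
$E'$ be the relative algebraic closures of $M(t)$ and $M(t')$ in $\KK$. Both
are elementary substructures, so we need only an $M$-isomorphism of valued
fields between them which matches $t$ with $t'$.

Let $w$ be the coarsening of $v$ by the convex hull of $vM$. It is henselian,
trivial on $M$, and $t$-adic on $M(t)$. By Hensel's lemma, $M$ is relatively
algebraically closed in the residue field of $w$. So a finite extension
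$E_0\subseteq E$ of $M(t)$ has residue field $M$, and is totally ramified
after henselization. As the residue characteristic is zero, $E_0$ lies in
the $w$-henselization $M(s)^h\subseteq\KK$, where $s^k=ct$ for some $k$ and
some $c\in M^\times$.

Choose $s'\in\KK$ with $s'^k=ct'$. It is infinitesimal, so $s\mapsto s'$
extends to a $w$-isomorphism $M(s)^h\to M(s')^h$. This map preserves $v$,
which on both fields is composed of $w$ and the valuation of $M$. Thus each
$E_0$ has a non-empty finite set of valued $M$-embeddings into $E'$ sending
$t$ to $t'$. Passing to the inverse limit we get such an embedding
$\sigma:E\to E'$, and symmetrically $\sigma':E'\to E$. Now $\sigma\sigma'$
is an $M(t')$-endomorphism of the algebraic extension $E'$, so it is onto.
Hence $\sigma$ is an isomorphism.
\end{proof}

\begin{cor}\label{dich}
Let $T\subseteq\KK$ be $b$-definable, for a finite tuple $b$.
\begin{enumerate}
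\item Suppose that $m(K)<\infty$, and let $D$ be a group $P_k$ of index
$m(K)$. For each coset of $D$, the set $T$ contains either all or none of its
sufficiently small elements.
\item Suppose that $m(K)=\infty$ and $0\in\partial T$. There is a
$b$-definable $T'\subseteq T$ such that both $T'$ and $T\sm T'$ accumulate
at $0$.
\end{enumerate}
\end{cor}

\begin{proof}
1. By maximality of its index, $D$ is contained in every $P_l$. Apply
Proposition~\ref{germ} to the intersection of $T$ with the coset.

2. Take $k$ as in Proposition~\ref{germ}. By finite choice there is a
non-empty finite $b$-definable set $C$ such that $T$ contains the small
elements of $cP_k$ for each $c\in C$. Since
$[P_k:P_{kl}]\geq[K^\times:P_l]/k$, we can choose $l$ with
$[P_k:P_{kl}]>|C|$. For $c\in C$, the set $cP_k$ then contains a coset of
$P_{kl}$ inside $CP_{kl}$ and another outside it. Take $T'=T\cap CP_{kl}$.
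\end{proof}

\section{Splitting}\label{s:split}

In this section $K$ has finite choice and $m(K)=\infty$.

\begin{lem}\label{two}
Let $Y$ be definable and $B\subseteq\partial Y$ closed and definable. Then
$Y$ has two disjoint definable subsets which both accumulate at every point
of $B$.
\end{lem}

\begin{proof}
We use induction on $e=\dim B$, the empty case being trivial. Let $b$ be
generic in $B$. Choose a projection $\pi$ onto $e$ coordinates such that
$\pi(b)$ is independent, and a definable $B_0\ni b$ on which $\pi$ has
finite fibres. By Lemma~\ref{gen}, the $b$-definable set
\[
T=\{\lambda(y-b):y\in Y,\ \pi(y)=\pi(b)\}
\]
accumulates at $0$. Let $T'(b)$ be given by Corollary~\ref{dich}.2, and let
$T'(x)$ be defined by the same formula with $x$ in place of $b$. Let $\nu(y)$
be the point of the finite set $B_0\cap\pi^{-1}(\pi(y))$ nearest to $y$,
when there is exactly one. Put
\[
Y_1^b=\{y\in Y:\nu(y)\hbox{ is defined and }
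\lambda(y-\nu(y))\in T'(\nu(y))\},\qquad Y_2^b=Y\sm Y_1^b .
\]
These sets are definable over $K$. We have $\nu(y)=b$ for $y$ near $b$ with
$\pi(y)=\pi(b)$, so both accumulate at $b$.

Apply Lemma~\ref{glue} with $B_b=\partial Y_1^b\cap\partial Y_2^b$. We get a
partition $(Y_1,Y_2)$ of $Y$ whose pieces both accumulate at every generic
point of $B$. So they do at every point of $B$ outside a closed definable
$B'\subseteq B$ of dimension $<e$. By induction and Proposition~\ref{trim},
there are disjoint definable $W_1,W_2\subseteq Y$ with
$\ol{W_i}=W_i\cup B'$. The sets $(Y_1\sm W_2)\cup W_1$ and
$(Y_2\sm W_1)\cup W_2$ are as required.
\end{proof}

The next statement contains the conjecture of \cite{Dar06}, which was proved
for $p$-adically closed fields in \cite{Dar19a}.

\begin{thm}\label{split}
Let $Y$ be an infinite definable set, and $B_1,\dots,B_r\subseteq\partial Y$
closed definable sets with union $B$. Then $Y$ has a partition into non-empty
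definable sets $Y_1,\dots,Y_r$, clopen in $Y$, such that
$\ol{Y_i}\cap B=B_i$.
\end{thm}

\begin{proof}
Pick distinct $K$-points $y_1,\dots,y_r$ of $Y$. Repeated use of
Lemma~\ref{two} gives $r$ disjoint definable subsets of
$Y\sm\{y_1,\dots,y_r\}$, each accumulating at every point of $B$. In the
$i$-th one, Proposition~\ref{trim} gives $W_i$ with $\ol{W_i}=W_i\cup B_i$.
Apply Lemma~\ref{ext} to $F_i=W_i\cup\{y_i\}$.
\end{proof}

\begin{proof}[Proof of $1\Rightarrow2\Rightarrow3$ in Theorem~\ref{A}]
Assume 1 and let $X$ be definable. For Catenarity, apply
Proposition~\ref{cat} to $Y=a$ and $C=\ol c$, and take $b=C'\cap X$. This set
is dense in $C'$, hence $q$-pure.

For Splitting, let $Y=a\sm(b_1\cup b_2)$. It is dense in $a$, which has no
isolated point, so it is infinite. Apply Theorem~\ref{split} with
$B_i=\ol{b_i}$. The closure of $Y_i$ in $X$ is $a_i=Y_i\cup b_i$, and
$a_1,a_2$ are as required. So 2 holds, and the last assertion of the theorem
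follows from Fact~\ref{mc}.

Now assume 2. The substructure of $L(K^n)$ generated by the empty set is
$\{\ZERO,\UN\}$, with $\UN$ of pure dimension $n$. The same is true for
$\QQ_p$, which satisfies 1. So 3 follows from Fact~\ref{mc}.
\end{proof}

\section{Necessity of finite choice}\label{s:conv}

Assume condition 3 of Theorem~\ref{A}. Then every $L(K^n)$ satisfies
Catenarity and Splitting, because these are first order properties of the
lattice. We prove condition 1.

\begin{lem}\label{curve}
Let $u$ be a finite tuple. Every $u$-definable $Y\subseteq\KK^2$ accumulating
at $0$ has a $u$-definable subset of dimension $1$ accumulating at $0$.
\end{lem}

\begin{proof}
Let $e=\dim u$. Choose a definable $U\ni u$ and a projection $\pi$ onto $e$
coordinates with finite fibres on $U$. Then $\pi(u)$ is independent. Write
$Y=Z_u$ with $Z\subseteq U\times(K^2\sm\{0\})$ definable, so that $Z$
accumulates at $b=(u,0)$. Replacing $Z$ by one of finitely many pieces, we
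may assume that it is locally closed, of pure dimension $p>e$, with
$b\in\partial Z$ and $Z_u\subseteq Y$. The closed set
$B=\pc^e\bigl(\partial Z\cap\ol{U\times\{0\}}\bigr)$ contains $b$.

Splitting, applied to $a=\ol Z$, $b_1=B$ and $b_2=\partial Z$, gives a
non-zero $p$-pure $a_1\leq a$ with $a_1\cap\partial Z=B$. Catenarity gives a
closed set $A$ of pure dimension $e+1$ between $B$ and $a_1$. Then
$W=A\sm B$ is contained in $Z$ and accumulates at $b$. By Lemma~\ref{gen},
so does its fibre over $\pi(u)$, which has dimension at most $1$. Only
finitely many points of $U$ lie over $\pi(u)$, so $W_u$ accumulates at $0$.
\end{proof}

Fix a finite tuple $u$ and let $F=\acl(u)$. The lemma applies to
$F$-definable sets as well.

\begin{lem}\label{closed}
Every non-empty, closed and bounded $F$-definable $Z\subseteq\KK$ meets $F$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{curve} to the cone $\{(x,xz):x\neq0,\ z\in Z\}$. Dividing
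the second coordinate by the first, we get an $F$-definable set
$W\subseteq\KK^\times\times Z$ of dimension $1$, on which $x$ takes
arbitrarily small values.

In case (P), every definable nested family of non-empty closed bounded
subsets of $\KK$ has non-empty intersection \cite{CKD}. So some $z$ lies in
the closure of $\{z':(x,z')\in W\hbox{ for some $x$ with }v(x)\geq\gamma\}$
for every $\gamma$. Then $z\in Z$, and $(0,z)$ is in the finite set
$\partial W$. Hence $z\in F$.

In case (H), $W$ lies in the zero set of a non-zero $P\in F[x,z]$, which we
may take not divisible by $x$. Since $Z$ is bounded, $P(0,z)$ takes
arbitrarily small values on $Z$. So some root $\alpha$ of $P(0,z)$, in the
algebraic closure of $\KK$, is a limit of points of $Z$. If $\alpha$ had a
conjugate $\alpha'\neq\alpha$ over $\KK$, henselianity would give
$v(z-\alpha)=v(z-\alpha')\leq v(\alpha-\alpha')$ for all $z\in\KK$, which is
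impossible. So $\alpha\in\KK$, and therefore $\alpha\in Z\cap F$.
\end{proof}

\begin{lem}\label{seg}
Every non-empty $F$-definable final segment $I$ of $v\KK$ meets $vF$.
\end{lem}

\begin{proof}
Suppose not. The set
$J=\{\gamma\in I:\gamma\leq2\delta\hbox{ for some }\delta\notin I\}$ is
bounded on both sides, so $v^{-1}(J)$ is closed and bounded. By
Lemma~\ref{closed} it is empty. It follows that
$H=\{\gamma:|\gamma|\notin I\}$ is a proper convex subgroup containing $vK$.
In case (P) this is absurd, since a non-empty definable set of values which
is bounded above has a maximum.

In case (H), let the parameters in the definition of $H$ vary over $K$. We
obtain a definable family $\cal H$ of proper convex subgroups of $vK$. Their
union is $vK$, because $K\preceq\KK$ and $vK\subseteq H$. So the definable
set
\[
Y=\{(x,y)\in(K^\times)^2:
v(x)\in H'\hbox{ and }v(y)>H'\hbox{ for some }H'\in{\cal H}\}
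\]
accumulates at $0$. By Lemma~\ref{curve}, so does its intersection with the
zero set of some non-zero $P\in K[x,y]$, which we may take not divisible by
$y$. Write $P=P(x,0)+yQ(x,y)$, and let $k$ be the order of $P(x,0)$ at $0$.
At the zeros of $P$ near the origin with $x\neq0$, we have
$v(y)\leq(k+1)v(x)$. No point of $Y$ satisfies this inequality, a
contradiction.
\end{proof}

\begin{proof}[Proof of $3\Rightarrow1$ in Theorem~\ref{A}]
Let $Z\subseteq\KK$ be non-empty and $F$-definable. The set $\partial Z$ is
finite, and each set
\[
Z_\gamma=\{z\in Z:v(z)\geq-\gamma\hbox{ and }
v(z-a)\leq\gamma\hbox{ for all }a\in\partial Z\}
\]
is closed and bounded. By Lemma~\ref{seg}, $Z_\gamma\neq\emptyset$ for some
$\gamma\in vF$. By Lemma~\ref{closed}, $Z$ meets $F$. Thus $F\preceq\KK$, and
$K$ has finite choice.

Suppose that $m(K)$ is finite, and let $D$ be the open subgroup of
Corollary~\ref{dich}. Apply Splitting in $L(K)$ to $a=D\cup\{0\}$ and
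$b_1=b_2=\{0\}$. We get two disjoint definable subsets of $D$ accumulating
at $0$, contrary to that corollary.
\end{proof}

\section{Branches}\label{s:br}

In this section and the next, $K$ is of kind (H), has Skolem functions, and
$m=m(K)$ is finite. We work in a fixed space $K^n$.

Let $Y$ be definable, and let $b\notin Y$ satisfy $\dim Y\leq\dim b+1$. The
{\bf number of branches} $\br(Y,b)$ is the supremum of the sizes of finite
families of pairwise disjoint definable subsets of $Y$ accumulating at $b$.
When finite, it is the number of atoms of the boolean algebra of definable
subsets of $Y$, taken modulo those which do not accumulate at $b$.

This number is additive on disjoint unions, depends only on $Y$ near $b$, and
vanishes exactly when $b\notin\ol Y$. It is invariant under definable
homeomorphisms of $Y\cup\{b\}$ induced from a definable set containing it.
By (\ref{star}), it does not change if we remove from $Y$ a set of dimension
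at most $\dim b$.

A definable set $S$ of pure dimension $d$ is {\bf regular} if
$\br(S\sm T,b)=m$ for every definable $T\subseteq S$ of dimension $d-1$ and
every generic $b\in T$. This is a local condition. Non-empty finite sets are
regular.

\begin{lem}\label{brf}
\begin{enumerate}
\item $\br(Y,b)$ is finite. Moreover $b$ is generic in a definable set,
disjoint from $Y$, at whose generic points $\br(Y,\cdot)$ is constant.
\item $K^n$ is regular. Every definable $Y$ of dimension $d\geq0$ contains a
regular set $R$, open in $\ol Y$, with $\dim(Y\sm R)<d$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Write $b=(u,z)$ with $u$ a basis. Then $z\in\dcl(u)$, since $\dcl(u)$ is a
model. By Lemma~\ref{gen}, $\br(Y,b)$ is the largest number of disjoint
$b$-definable subsets of $Y_u$ accumulating at $z$.

As $\dim Y_u\leq1$, the fibres of $y\mapsto\lambda(y-z)$ on $Y_u$ are finite
and of bounded size, with finitely many exceptions. By
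Corollary~\ref{dich}, they have a constant size $N_c$ over the small elements
of each coset $c$ of $D$. Skolem functions enumerate these fibres. So, near
$z$, the set $Y_u$ is the disjoint union of the images of $\sum_cN_c$
sections, each defined on the small elements of one coset. By the same
corollary, no such image has two disjoint subsets, definable with
parameters, which accumulate at $z$. Hence $\br(Y,b)=\sum_cN_c$.

The values $N_c$ are expressed by a formula satisfied by $b$. Intersect the
set it defines with a definable set containing $b$ and disjoint from $Y$, on
which the projection to the coordinates of $u$ has finite fibres. The same
computation applies at all generic points of this intersection.

2. For the complement of a hypersurface in $K^d$, the fibre $Y_u$ above is a
line minus a finite set, so $N_c=1$ for all $c$. Thus open subsets of $K^d$
are regular. A generic point $b$ of $Y$ can be written $(u,f(u))$ with $f$
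definable and continuous near $u$. By (\ref{star}), the sets $Y$, $\ol Y$ and
the graph of $f$ coincide near $b$. So $b$ lies in a definable subset of $Y$,
open in $\ol Y$ and definably homeomorphic to an open subset of $K^d$. By
compactness, finitely many such sets cover the generic points of $Y$.
\end{proof}

From now on Skolem functions are used only through Lemma~\ref{brf} and
finite choice.

\begin{lem}\label{distr}
Let $\dim Y\leq d$, and let $T_1,\dots,T_s$ be definable sets of dimension
$d-1$, disjoint from each other and from $Y$. Let
${\cal P}_j\subseteq\NN^r$, with $r\geq1$. Suppose that for each generic
$b\in T_j$, $\br(Y,b)$ is the sum of a tuple in ${\cal P}_j$. Then $Y$ has a
definable partition $(Y_i)_{i\leq r}$ with
$(\br(Y_i,b))_{i\leq r}\in{\cal P}_j$ for all $j$ and all generic
$b\in T_j$.
\end{lem}

\begin{proof}
For a single $b\in T_j$, distribute the atoms at $b$ among $r$ sets. By
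Lemma~\ref{brf} the resulting partition works at all generic points of a
definable subset of $T_j$ containing $b$. Now use Lemma~\ref{glue} with
$B=\bigcup T_j$.
\end{proof}

\begin{lem}\label{wing}
Let $Y$ be definable of pure dimension $p\geq d\geq1$. Let
$C\subseteq\partial Y$ be closed and definable, either empty or of pure
dimension $<d$. There is a regular $W\subseteq Y$ of dimension $d$ with
$\ol W=W\cup C$. If $\dim C=d-1$ we can require $\br(W,b)=1$ for every
generic $b\in C$.
\end{lem}

\begin{proof}
Take $C'$ of pure dimension $d$ from Proposition~\ref{cat}, and let
$R=C'\sm C$. If $\dim C=d-1$, use Lemma~\ref{distr} to shrink $R$ so that it
has one branch at each generic point of $C$. By Lemma~\ref{brf} we can
remove a set of dimension $<d$ to make $R$ regular and locally closed. We
still have $C\subseteq\partial R$.

By Proposition~\ref{trim}, adding a point if necessary, there is a non-empty
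$F\subseteq R$ with $\ol F=F\cup C$. Apply Lemma~\ref{near} to
$(\ol F,\partial R)$, and let $W=R\cap\kappa^{-1}(1)$. This set contains $F$,
is clopen in $R$, and has frontier $C$.
\end{proof}

\section{Stratifications}\label{s:strat}

A {\bf stratification} is a finite partition $\Sigma$ of $K^n$ into regular
sets, each of whose frontiers is a union of strata. We write $T<S$ if
$T\subseteq\partial S$. Branch numbers are unbounded, so we count them only
up to thresholds $q=(q_0,\dots,q_n)$, which are positive integers.

We call $\Sigma$ a {\bf $q$-stratification} if, for all strata $S$ and $T$ of
dimensions $d$ and $d-1$, the number $\min(\br(S,b),q_d)$ is the same for all
generic $b\in T$. We denote it $\br(S,T)$; it is non-zero exactly when $T<S$.
A finite stratum $S$ receives the label $\min(|S|,q_0)$. The ordered set
$\Sigma$, with its dimensions and these numbers, is the {\bf diagram} of
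$\Sigma$.

An abstract {\bf $q$-diagram} is a finite ordered set with a strictly
increasing dimension function into $\{0,\dots,n\}$, and with numbers of the
same kind: $\br(S,T)\leq q_d$ is non-zero exactly when $T<S$, and the labels
lie in $\{1,\dots,q_0\}$. A diagram has {\bf size} $s=(s_0,\dots,s_n)$ if it
has at most $s_d$ elements of dimension $d$.

\begin{lem}\label{ref}
Let $\Sigma$ be a stratification of size $s$, and $A$ a closed definable set.
For every $q$ there is a $q$-stratification refining $\Sigma$, in which $A$
is a union of strata, of size $s'$ given by $s'_n=2s_n$ and
\begin{equation}\label{size}
s'_d=2(s_d+\dots+s_n)\,(2q_{d+1}+2)^{s'_{d+1}+\dots+s'_n}\qquad(d<n).
\end{equation}
\end{lem}

\begin{proof}
Suppose that the strata of dimension $>d$ have been chosen, and that their
complement $X_d$ is closed of dimension at most $d$. Partition $X_d$
according to membership in $A$, in the strata of $\Sigma$, and in the
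closures of the chosen strata. Subdivide it further, using Lemma~\ref{brf}
and compactness, according to the values of $\min(\br(S,b),q_{d+1})$ at
points $b$ of dimension $d$, for the chosen strata $S$ of dimension $d+1$. At
most $s'_d$ pieces have dimension $d$. In each of them take a regular subset,
open in $X_d$, whose complement in the piece has dimension $<d$. These are
the strata of dimension $d$.
\end{proof}

A family $(k_i)$ in $\{0,\dots,q_d\}$ {\bf fits} an integer $k$ if
$k=\sum k_i'$ for some $k'_i\in\NN$ with $\min(k'_i,q_d)=k_i$. This means
that $\sum k_i=k$, or that $\sum k_i<k$ and some $k_i$ equals $q_d$. If
$Q_d>\sum k_i$, fitting $k$ is therefore the same as fitting $\min(k,Q_d)$.

Let $\Delta$ be a $Q$-diagram, $\Delta'$ a $q$-diagram and
$\rho:\Delta'\to\Delta$ a map. For $S\in\Delta$, let $\Top(S)$ be the set of
elements of $\rho^{-1}(S)$ of the same dimension as $S$. We call $\rho$
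{\bf admissible} if the following hold.
\begin{description}
\item[$\rm\bf A_1$:] $\rho$ is onto and order-preserving, and
$\dim T'\leq\dim\rho(T')$ for all $T'$.
\item[$\rm\bf A_2$:] If $\rho(T')\leq S$ then $T'\leq S'$ for some
$S'\in\Top(S)$.
\item[$\rm\bf A_3$:] If $\rho(T')\leq S$ and $\dim T'=\dim S-1$, the family
$(\br(S',T'))_{S'\in\Top(S)}$ fits $m$ when $\rho(T')=S$, and fits
$\br(S,\rho(T'))$ otherwise. If $\dim S=0$, the labels of $\Top(S)$ fit the
label of $S$.
\end{description}

\begin{prop}\label{real}
Let $\Sigma$ be a $Q$-stratification with diagram $\Delta$. Let $\Delta'$ be
a $q$-diagram of size $s'$, where $Q_d>q_ds'_d$ for all $d$. A map
$\rho:\Delta'\to\Delta$ is admissible if and only if it is induced by a
$q$-stratification refining $\Sigma$ with diagram $\Delta'$.
\end{prop}

\begin{proof}
For an actual refinement $\rm A_1$ is clear, and $\rm A_2$ holds because the
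union of $\Top(S)$ is dense in $S$. Condition $\rm A_3$ follows from the
additivity of $\br$ and the regularity of $S$.

Conversely let $\rho$ be admissible. We realize the elements $S'$ of
$\Delta'$ by increasing dimension, as disjoint regular subsets of $\rho(S')$,
with the right numbers and with frontier $\bigcup_{T'<S'}T'$. Suppose this
done in dimensions $<d$, so that the strata of $\Sigma$ of dimension $<d$
have been partitioned. Let $E$ be the union of the sets constructed so far.
It is closed, of dimension $<d$. For $d=0$ we just choose finite sets of
suitable cardinalities, which is possible by $\rm A_3$. Let $d\geq1$.
\smallskip

{\bf Case $\dim S'=d<\dim S$, where $S=\rho(S')$.}
We build $S'$ as a disjoint union of finitely many sets. Each is given by
Lemma~\ref{wing} in the set obtained from $S$ by removing $E$ and all
previous choices; this set is dense in $S$. We take:
\begin{itemize}
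\item one set with empty frontier;
\item for each $T'<S'$ of dimension $<d-1$, one set with frontier $\ol{T'}$;
\item for each $T'<S'$ of dimension $d-1$, exactly $\br(S',T')$ sets with
frontier $\ol{T'}$ and one branch at the generic points of $T'$.
\end{itemize}
Their frontiers lie in $E$, so each is clopen in their union $S'$. Hence
$S'$ is regular, with the required frontier and numbers.
\smallskip

{\bf Case $\dim S=d$.}
We must divide $S^\circ=S\sm E$ among the elements $S'_1,\dots,S'_r$ of
$\Top(S)$. Let $B_i$ be the union of the $T'<S'_i$. By $\rm A_1$ and
$\rm A_2$, $\partial S^\circ=\bigcup B_i$. Let $B_i^-$ be the union of the
$T'<S'_i$ of dimension $<d-1$, and $B_i^+$ the closure of the union of the
others.

Using Proposition~\ref{trim} successively, and adding points, choose disjoint
non-empty sets $L_i\subseteq S^\circ$ of dimension $<d$ with
$\ol{L_i}=L_i\cup B_i^-$. Let $Y=S^\circ\sm\bigcup L_i$. Let $b$ be generic
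in some $T'\subseteq\partial S^\circ$ of dimension $d-1$. Then $\br(Y,b)$
equals $m$ if $\rho(T')=S$, and $\br(S,b)$ otherwise. So by $\rm A_3$ and
Lemma~\ref{distr}, $Y$ has a partition $(Y_i)$ such that
\[
\min(\br(Y_i,b),q_d)=\br(S'_i,T')
\]
for all such $T'$ and $b$. In particular $B_i^+\subseteq\partial Y_i$.
Proposition~\ref{trim} gives $W_i\subseteq Y_i$ with
$\ol{W_i}=W_i\cup B_i^+$, which coincides with $Y_i$ near the generic points
of $B_i^+$.

Apply Lemma~\ref{ext} to $S^\circ$ and $F_i=W_i\cup L_i$. We get a partition
of $S^\circ$ into non-empty clopen, hence regular, sets $S'_i$ with frontier
$B_i$. For $b$ as above we have $\br(S'_i,b)\geq\br(Y_i,b)$. Both sides sum
over $i$ to the finite number $\br(Y,b)$, so equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
To each lattice formula $\varphi(\bar x)$ we attach, computably and using
only $n$ and $m$, two objects:
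\begin{itemize}
\item a map $s\mapsto Q^\varphi(s)$ from sizes to thresholds, such that
$Q^\varphi_d(s)$ depends only on $s_d,\dots,s_n$;
\item a test which takes as input $s$, a $Q^\varphi(s)$-diagram of size $s$
and a tuple of lower sets of this diagram.
\end{itemize}
We require that, whenever the input comes from a stratification, the test
returns the truth value in $L(K^n)$ of $\varphi$ at the corresponding closed
unions of strata.

For atomic formulas the order of the diagram suffices, and we take all
thresholds equal to $1$. For boolean combinations we take the maximum of the
thresholds. Let $\varphi$ be $\exists y\,\psi(\bar x,y)$. Given $s$, define
$s'_d$ and $q_d$ by decreasing induction on $d$, using (\ref{size}) and
\[
q_d=Q^\psi_d(s'_d,\dots,s'_n).
\]
This is not circular, because $s'_d$ involves only $q_{d+1},\dots,q_n$. Put
$Q^\varphi_d(s)=q_ds'_d+1$, which depends only on $s_d,\dots,s_n$.

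On a diagram $\Delta$, the test for $\varphi$ runs through the finitely many
admissible maps $\rho:\Delta'\to\Delta$ with $\Delta'$ a $q$-diagram of size
$s'$, and through the lower sets $y$ of $\Delta'$. It accepts if the test for
$\psi$ accepts $(\rho^{-1}(\bar x),y)$ for one of these choices. If $\varphi$
is true, Lemma~\ref{ref} applied to a witness shows that the test accepts. If
the test accepts, Proposition~\ref{real} provides a witness.

Applying the test to a sentence and to the stratification $\{K^n\}$, we see
that the theory of $L(K^n)$ is decidable and depends only on $n$ and $m$. It
determines $n$, the dimension of $\UN$. It also determines $m$. Indeed $m$ is
the largest number of $n$-pure elements, with pairwise meets of dimension
$<n$, which lie above a common element of dimension $n-1$. This number is at
most $m$ because $K^n$ is regular, and it is attained by the sets
$K^{n-1}\times\ol{cD}$.

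Finally a definable $X\subseteq K^n$ is a boolean combination of closed
definable sets $A_1,\dots,A_k$, and $L(X)$ is interpretable in
$(L(K^n),A_1,\dots,A_k)$. By Lemma~\ref{brf} and compactness, each function
$\br(S,\cdot)$ takes finitely many values on the generic points of a given
set. So the proof of Lemma~\ref{ref} can be run without truncation. It gives
a stratification compatible with the $A_i$ which is a $Q$-stratification for
every $Q$, all its diagrams being computed from one finite table. Our tests
then decide the theory of $(L(K^n),A_1,\dots,A_k)$.
\end{proof}

\section{Undecidability}\label{s:undec}

In this section $K$ is of kind (H) and $K^\times$ is divisible; finite choice
is not assumed. Then $K$ contains all roots of unity. Indeed, if it contains
those of order $<k$, the extension generated by the $k$-th roots is abelian
of degree $<k$, hence a Kummer extension, hence trivial.

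A {\bf horn} is a set
\[
\{(x,y)\in(K^\times)^2:v(x)>\gamma,\ v(y)>Nv(x)\}
\]
with $\gamma>0$ in $vK$ and $N\geq1$. Horns are open, and any two contain a
third.

\begin{lem}\label{horn}
Every definable subset of $K$ contains or misses a punctured ball around
$0$. Every definable subset of $K^2$ contains or misses a horn.
\end{lem}

\begin{proof}
Both statements descend from any elementary extension $M$ of $K$. Choose $M$
in which the convex hull of $vK$ is proper. The corresponding coarsening $w$
is non-trivial, of residue characteristic zero. Work in a saturated
elementary extension of $(M,v,w)$. Let $t_1,t_2\neq0$ satisfy $v(t_1)>vM$ and
$v(t_2)>Nv(t_1)$ for all $N$. The same inequalities then hold for $w$.

Choose compatible systems of roots of $t_1$ and $t_2$, and let $E$ be the
$w$-henselization of $M(t_1^\QQ,t_2^\QQ)$. For $w$, it has the same residue
field as $M$ and a divisible value group. So it is an elementary
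substructure, by the Ax--Kochen--Ershov theorem. The isomorphism type of
$(E,v,w,t_1,t_2)$ over $M$ does not depend on $(t_1,t_2)$. Hence all such
pairs have the same type over $M$, and the lemma follows by compactness.
\end{proof}

The first statement passes to $\KK$, parameters allowed.

\begin{prop}\label{poset}
There are fixed formulas with four parameters with the following property.
For every non-empty finite set $\cal D$ of positive integers, some choice of
the parameters makes them interpret in $L(K^4)$ the set $\cal D$ ordered by
divisibility.
\end{prop}

\begin{proof}
Let $\Omega=\{(x,y)\in(K^\times)^2:v(x)>0\}$, and for $d\in\cal D$ let
\[
\Omega_d=\{(x,y,r):(x,y)\in\Omega,\ r^d=x\}.
\]
These sets are disjoint, as $v(r)>0$. Let $\tilde\Omega$ be their union and
$p:\tilde\Omega\to\Omega$ the projection. For $Z\subseteq\tilde\Omega$ put
\[
Z^\sharp=\{(x,y,z,zr):(x,y,r)\in Z,\ z\neq0\}.
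\]
We identify $K^2$ with $K^2\times\{(0,0)\}$. The parameters are the closure
$a$ of $\tilde\Omega^\sharp$, the closure $u$ of $\Omega$, the $x$-axis $c$
and the origin $o$. Call a set negligible if it has dimension at most $1$.
Let $\tilde{\cal B}$ and $\cal B$ be the boolean algebras of definable
subsets of $\tilde\Omega$ and of $\Omega$, modulo negligible sets.
\smallskip

{\bf Step 1: the algebras.}
The $2$-pure elements below $u$ form a copy of $\cal B$. For a definable
$h\subseteq K^4$ let
\[
\tr h=\{(x,y,r)\in\tilde\Omega:(x,y,z,zr)\in h
\hbox{ for all small }z\neq0\}.
\]
By Lemma~\ref{horn}, $\tr$ preserves boolean operations. It sends sets of
dimension at most $2$ to negligible sets. So each $Z\in\tilde{\cal B}$ is the
trace of a $3$-pure element below $a$, namely $\pc^3(\ol{Z^\sharp})$.

A $3$-pure $h\leq a$ is the closure of $h\cap\tilde\Omega^\sharp$. By
Lemmas~\ref{gen} and \ref{horn}, a generic point of $\Omega$ therefore lies
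in $h$ if and only if it lies in $p(\tr h)$. Thus, for $3$-pure $h,h'\leq a$,
we have in these algebras
\[
p(\tr h)=\pc^2(h\land u),\qquad
\tr h\leq\tr h'\iff\pc^2((h-h')\land u)=\ZERO .
\]
This interprets $\tilde{\cal B}$, $\cal B$ and the map $p$.
\smallskip

{\bf Step 2: the set $\cal D$.}
The elements of $\cal B$ containing a horn form an ultrafilter $\xi$. A
$2$-pure $e\leq u$ belongs to $\xi$ if and only if $o\leq\pc^1(e\land c)$.
Indeed, if $e$ contains a horn, it contains all small points of $c$. If $e$
misses a horn, then by purity it misses all small non-zero points of $c$. So
$\xi$ is definable.

Apply Lemma~\ref{horn} to $\Omega_d$ in the coordinates $(r,y)$. It shows
that a definable set contains or misses $\Omega_d\cap p^{-1}(H)$ for some
horn $H$. So the quotient of $\tilde{\cal B}$ by the ideal
$\{Z:p(Z)\notin\xi\}$ is finite, and its atoms are the classes of the
$\Omega_d$. This interprets the set $\cal D$.
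\smallskip

{\bf Step 3: divisibility.}
Call $Z\in\tilde{\cal B}$ a {\bf section} if any two disjoint elements below
$Z$ have disjoint images in $\cal B$. This is the case if $p$ is injective on
$Z$. Let $Z$ and $Z'$ represent the atoms $d$ and $d'$, so that they coincide
with $\Omega_d$ and $\Omega_{d'}$ above some horn. We claim that $d$ divides
$d'$ if and only if:
\begin{quote}
there is $e\in\xi$ such that every $e'\leq e$ which is the image of a
section below $Z'$ is also the image of a section below $Z$.
\end{quote}
If $d$ divides $d'$, take that horn for $e$. The map $r\mapsto r^{d'/d}$
sends sections in $\Omega_{d'}$ to sections in $\Omega_d$ with the same
image, as one sees by pulling back two disjoint subsets.

Suppose that $d$ does not divide $d'$, and let $e\in\xi$. Choose a horn
inside $e$, with data $(\gamma,N)$, above which $Z=\Omega_d$ and
$Z'=\Omega_{d'}$. Take $k>Nd'$ prime to $d'$. Take $\delta>0$ larger than
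$v(\zeta-1)$ for all $d'$-th roots of unity $\zeta\neq1$. The map
\[
\Phi(s,\varepsilon)=(s^{d'},s^k(1+\varepsilon))
\qquad(s,\varepsilon\neq0,\ v(s)>\gamma,\ v(\varepsilon)>\delta)
\]
takes values in our horn. It is injective: if
$\Phi(\zeta s,\varepsilon')=\Phi(s,\varepsilon)$ then $\zeta^{d'}=1$ and
$v(\zeta^k-1)>\delta$, so $\zeta=1$. Its image $e'$ is the image of the
section $\{(\Phi(s,\varepsilon),s)\}\subseteq\Omega_{d'}$.

Now let $Z_1\subseteq\Omega_d$ have image $e'$ in $\cal B$. We show that it
is not a section. Write $d=gd_1$ and $d'=gd'_1$ with $g=\gcd(d,d')$, so that
$d_1>1$. The points of $\Omega_d$ above $\Phi(t^{d_1},\varepsilon)$ are the
\[
\Psi_\zeta(t,\varepsilon)=(\Phi(t^{d_1},\varepsilon),\zeta t^{d'_1})
\qquad(\zeta^d=1).
\]
Each $\Psi_\zeta$ is injective, since $d_1$ and $d'_1$ are coprime. If every
$\Psi_\zeta^{-1}(Z_1)$ missed a horn, $p(Z_1)$ would miss a $2$-dimensional
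subset of $e'$. So some $\Psi_\zeta^{-1}(Z_1)$ contains a horn $H$. Let
$\omega\neq1$ be a $d_1$-th root of unity. The horn $H$ is stable under
$(t,\varepsilon)\mapsto(\omega t,\varepsilon)$. Choose a ball $V\subseteq H$
disjoint from its image $V'$ under this map. Then $\Psi_\zeta(V)$ and
$\Psi_\zeta(V')$ are disjoint subsets of $Z_1$ with the same
$2$-dimensional image. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Given a finite graph, attach distinct primes to its vertices. Let $\cal D$
consist of these primes and of the products $ll'$ corresponding to edges. The
vertices are the minimal elements of $\cal D$, and two distinct vertices are
adjacent when they have a common upper bound. For $n\geq4$, the lattice
$L(K^4)$ is an initial interval of $L(K^n)$. So by Proposition~\ref{poset},
fixed formulas with parameters interpret every finite graph in $L(K^n)$.

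For a sentence $\sigma$ about graphs, let $\sigma^*$ say that $\sigma$ holds
in every graph interpreted by these formulas. Then $\sigma^*$ is true in
$L(K^n)$ if $\sigma$ holds in all graphs, and false if $\sigma$ fails in a
finite graph. By Lavrov's theorem, no recursive set separates these two sets
of sentences (see \cite{ELTT}). Hence $L(K^n)$ is undecidable.

Now let $K$ be algebraically closed and $n\leq2$. Since $K$ has finite
choice, the proof of Theorem~\ref{B} applies with $m=1$ once
Lemma~\ref{brf} has been checked in $K^n$. Let $b\notin Y$ with
$\dim Y\leq\dim b+1$.
\begin{itemize}
\item If $\dim b=0$, the fibres of $y\mapsto\lambda(y-b)$ on $Y$ have bounded
size over small non-zero values. By Lemma~\ref{horn}, a definable subset
accumulating at $b$ meets all the fibres close enough to $b$. So $\br(Y,b)$
is finite, and $\{b\}$ is the required definable set.
\item If $\dim b=n-1$, write $b=(u,z)$ with $u$ a basis. A definable set
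accumulating at $b$ contains a punctured ball around $z$ in its fibre over
$u$. So $\br(Y,b)$ is $1$ if $b\in\partial Y$, and $0$ otherwise.
\item If $\dim b=n$ then $\br(Y,b)=0$ by (\ref{star}).
\end{itemize}
This proves part 1, and shows that open subsets of $K^n$ are regular. A
definable set of dimension $1$ is, outside a finite set, open in the smooth
locus of an algebraic curve. There it is locally definably homeomorphic to a
ball, hence regular by Lemma~\ref{horn}. This proves part 2.
\end{proof}

\section{Open cases}

Our results do not settle decidability in two situations. The first is that
of fields without finite choice and with $m(K)>1$, such as
$\CC((t^{\ZZ[1/2]}))$. For these, Theorem~\ref{A} shows only that some
$L(K^n)$ differs from its $p$-adic counterpart. The second is that of fields
with finite choice and $1<m(K)<\infty$ but without Skolem functions, if any
exist.

\begin{quest}
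Is there a field of kind (H) or (P) without finite choice for which every
$L(K^n)$ is decidable?
\end{quest}

The proof of Proposition~\ref{poset} uses a $3$-dimensional set with several
sheets along a surface, and there is no room for such a set in $K^3$. For
algebraically closed fields this leaves exactly one dimension unresolved.

\begin{quest}
Is $L(K^3)$ decidable when $K$ is an algebraically closed valued field of
characteristic zero?
\end{quest}

\begin{thebibliography}{ELTT65}

\bibitem[CD83]{CD}
G.~Cherlin and M.~Dickmann. Real closed rings II. Model theory.
{\em Ann. Pure Appl. Logic}, 25, 1983.

\bibitem[CDM81]{CDM}
G.~Cherlin, L.~van den Dries and A.~Macintyre. Decidability and
undecidability theorems for PAC-fields. {\em Bull. Amer. Math. Soc.}, 4,
1981.

\bibitem[CKD22]{CKD}
P.~Cubides Kovacsics and F.~Delon. Definable completeness of $P$-minimal
fields and applications. {\em J. Math. Log.}, 22, 2022.

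\bibitem[CKN17]{CN}
P.~Cubides Kovacsics and K.~H. Nguyen. A $P$-minimal structure without
definable Skolem functions. {\em J. Symb. Log.}, 82, 2017.

\bibitem[Dar06]{Dar06}
L.~Darni\`ere. Model-completion of scaled lattices. arXiv:math/0606792, 2006.

\bibitem[Dar19a]{Dar19a}
L.~Darni\`ere. Semi-algebraic triangulation over $p$-adically closed fields.
{\em Proc. Lond. Math. Soc.}, 118, 2019. arXiv:1702.05030.

\bibitem[Dar19b]{Dar19b}
L.~Darni\`ere. Model completion of scaled lattices and co-Heyting algebras of
$p$-adic semi-algebraic sets. {\em Math. Log. Q.}, 65, 2019.
arXiv:1804.01421.

\bibitem[DD88]{DD}
J.~Denef and L.~van den Dries. $p$-adic and real subanalytic sets.
{\em Ann. of Math.}, 128, 1988.

\bibitem[DHM99]{DHM}
L.~van den Dries, D.~Haskell and D.~Macpherson. One-dimensional $p$-adic
subanalytic sets. {\em J. London Math. Soc.}, 59, 1999.

\bibitem[ELTT65]{ELTT}
Yu.~L. Ershov, I.~A. Lavrov, A.~D. Taimanov and M.~A. Taitslin. Elementary
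theories. {\em Russian Math. Surveys}, 20, 1965.

\bibitem[Grz51]{Grz}
A.~Grzegorczyk. Undecidability of some topological theories.
{\em Fund. Math.}, 38, 1951.

\bibitem[HM97]{HM}
D.~Haskell and D.~Macpherson. A version of o-minimality for the $p$-adics.
{\em J. Symb. Log.}, 62, 1997.

\bibitem[Now17]{No1}
K.~J. Nowak. A closedness theorem and applications in geometry of rational
points over Henselian valued fields. arXiv:1706.01774.

\bibitem[Now21]{No2}
K.~J. Nowak. Tame topology in Hensel minimal structures. arXiv:2103.01836.

\bibitem[SW19]{SW}
P.~Simon and E.~Walsberg. Tame topology over dp-minimal structures.
{\em Notre Dame J. Form. Log.}, 60, 2019.

\bibitem[Tre16]{Tre}
M.~Tressl. On the strength of some topological lattices. arXiv:1609.07519.

\bibitem[vdD84]{vdD84}
L.~van den Dries. Algebraic theories with definable Skolem functions.
{\em J. Symb. Log.}, 49, 1984.

\bibitem[vdD89]{vdD89}
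L.~van den Dries. Dimension of definable sets, algebraic boundedness and
Henselian fields. {\em Ann. Pure Appl. Logic}, 45, 1989.

\bibitem[vdD14]{vdD14}
L.~van den Dries. Lectures on the model theory of valued fields. In
{\em Model theory in algebra, analysis and arithmetic}, Lecture Notes in
Math. 2111. Springer, 2014.

\end{thebibliography}

\end{document}
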